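\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\X{\mathbb X}
\def\F{\mathbb F}
\def\P{\mathcal P}
\def\E{\mathcal E}
\def\f{\mathfrak f}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Diffusion equations with a solution in quadratures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all potentials $V$ for which $u_t=u_{xx}-V(x)u$ has even one solution expressible by quadratures, other than a finite sum of separated solutions. The formula may contain arbitrary functions of $t$ alone and of $x$ alone, and no initial or boundary condition is imposed. Up to Darboux transformations there are three families. Two correspond to Brownian motion, the Ornstein--Uhlenbeck process and their radial versions. The third appears to be new: its potential is built from the Weierstrass sigma function of $x^2$, and its solution depends on time through an elliptic curve.
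\end{abstract}

\section{Introduction and main results}

Explicit solutions of the Kolmogorov equations are rare and much used. The Gaussian formulas for Brownian motion and the Ornstein--Uhlenbeck (OU) process, and the entrance laws of Bessel and square-root processes, underlie standard models in physics, biology and finance. Darboux transformations produce further examples \cite{PSG,KY1}. Recently Kuznetsov and Yuan \cite{KY2} classified the rational extensions of the OU process that are solvable by polynomials, and expressed their transition densities in elementary functions.

Such results raise the question of which diffusions admit an explicit solution at all. For second-order ordinary differential equations the question goes back to Liouville; see \cite{Kho,Kov}. We answer it for the diffusion equation.

A change of the space variable and multiplication by a function of $x$ bring the backward equation of a one-dimensional diffusion with analytic coefficients to the form
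\begin{equation}\label{heat}
u_t=-\mathcal Hu,\qquad \mathcal H:=-\partial_x^2+V(x).
\end{equation}
We study \eqref{heat} locally, for an arbitrary holomorphic function $V$.

\begin{definition}
Let $F_0$ be the field generated by the meromorphic functions of $t$ alone and of $x$ alone on a bidisc. A function is \emph{Liouvillian}, or expressible by quadratures, if on some bidisc it belongs to a tower $F_0\subset\dots\subset F_n$ of fields of meromorphic functions with $F_i=F_{i-1}(y_i)$. Here $y_i$ is algebraic over $F_{i-1}$, or both partial derivatives of $y_i$ lie in $F_{i-1}$, or both partial derivatives of $\log y_i$ lie in $F_{i-1}$.
\end{definition}

This class is preserved by the reduction to \eqref{heat}. It contains all elementary functions, error functions and indefinite integrals, nested in any way. Every equation \eqref{heat} has the Liouvillian solutions $e^{-\lambda t}\psi(x)$. We therefore call $u$ \emph{trivial} if $q(\partial_t)u=0$ for some nonzero $q\in\C[z]$.

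We say that $V$ is a \emph{Darboux transform} of $V_0$ if $\mathcal HD=D\mathcal H_0$ for a nonzero differential operator $D$ in $x$, where $\mathcal H_0=-\partial_x^2+V_0$. In that case $V=V_0-2(\log W)''$, where $W$ is the Wronskian of the $\mathcal H_0$-invariant space $\ker D$. We write $\sigma,\zeta,\wp$ for the Weierstrass functions of a lattice.

\begin{theorem}\label{main}
Equation \eqref{heat} has a nontrivial Liouvillian solution if and only if, after a translation of $x$ and the addition of a constant, $V$ is a Darboux transform of one of the potentials
\begin{align*}
\text{\rm(I)}\quad&v_2x^2+v_1x,\\
\text{\rm(II)}\quad&v_2x^2+\mu(\mu-1)/x^2,\\
\text{\rm(III)}\quad&-1/(4x^2)-2\,\partial_x^2\log\sigma(x^2/4+d).
\end{align*}
The constants $v_1,v_2,\mu,d\in\C$ and the lattice are arbitrary.
\end{theorem}

Family (I) contains Brownian motion, the OU process and, through Darboux transformations, the processes of \cite{KY2}. Family (II) contains the Bessel and square-root processes. Family (III) has the following solution.

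\begin{proposition}\label{ell}
For the potential {\rm(III)}, equation \eqref{heat} is solved by
\[
\Phi_d(t,x):=\sqrt x\,\exp\Big(-\frac{x^2}{4}\zeta(t)\Big)\frac{\sigma(t+x^2/4+d)}{\sigma(t)\,\sigma(x^2/4+d)}.
\]
\end{proposition}

This is Hermite's solution of the Lam\'e equation \cite[Chapter~23]{WW}, with time in the role of the spectral parameter. We have not found family (III) in the literature.

Most quantities of probabilistic interest solve the backward equation, which gives the next result.

\begin{corollary}\label{cor1}
Consider a diffusion with analytic coefficients whose potential is not listed in Theorem~\ref{main}. Fix a point $y$. Then neither the transition density $p_t(x,y)$ nor the distribution function of the first-passage time from $x$ to $y$ is a Liouvillian function of $(t,x)$.
\end{corollary}

The list is easy to test against.

\begin{corollary}\label{cor2}
Suppose that $V$ is meromorphic on $\C$ and that \eqref{heat} has a nontrivial Liouvillian solution. Then all residues of $V$ vanish, and at all poles $x_1$ but at most one we have $V=m(m+1)(x-x_1)^{-2}+O(1)$ with $m\in\mathbb N$. If $V$ is entire, it is a polynomial of degree at most two.
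\end{corollary}

Thus there is no nontrivial solution in quadratures for the Morse potential $e^{2x}+\lambda e^x$, which governs exponential functionals of Brownian motion and Asian options. There is none for polynomials of degree at least three, or for the Coulomb potential. There is none for the Wright--Fisher potential $g_1/\sin^2x+g_2/\cos^2x$, unless both $g_i$ have the form $m(m+1)$ with $m\in\mathbb Z$.

Earlier classifications describe the equations that yield to a given method. Families (I) and (II) arise in Lie's classification by point symmetries \cite{Lie,CLW}, and reductions to hypergeometric equations are classified in \cite{AK}. Iliev \cite{Il} found the potentials whose heat expansion terminates. Liouvillian propagators of time-dependent quadratic Hamiltonians are studied in \cite{AS}. Theorem~\ref{main} prescribes neither the form of the solution nor the potential. It says nothing about formulas containing non-Liouvillian functions of both variables, such as $I_0(x/t)$.

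Our descent through the tower follows Liouville and Ritt \cite{Kho}. We then treat the solution as a Baker--Akhiezer function in the sense of Krichever \cite{Kri}, on a variety parametrized by time. Lemma~\ref{flow} is a non-archimedean analogue of Zalcman's rescaling \cite{Zal}.

In Section~\ref{sec2} we reduce the problem to a solution whose exponent is quadratic in $x$. Section~\ref{sec3} classifies these solutions and proves the results stated above.

\section{Exponential solutions}\label{sec2}

We work in the algebraic closure of the field of meromorphic functions on a bidisc, which we shrink whenever an ordinary differential equation has to be solved. Let $\T$ and $\X$ be its subfields of functions of $t$ and of $x$. For $K\subset\T$ and $L\subset\X$, let $KL$ be the fraction field of $K\otimes_\C L$, and put $\F=\T\X$. The height one primes of $K\otimes L$ are called \emph{movable divisors}. An element of $KL$ without movable poles lies in $K\otimes L$.

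We use three standard consequences of the Wronskian criterion \cite{Kol}, for a differential field $L$, and their analogues for $\partial_t$.
\begin{itemize}
\item No movable divisor is stable under $\partial_x$.
\item A $\partial_x$-stable field between $L$ and $KL$ is generated over $L$ by its $\partial_x$-constants.
\item Every linear functional on a finite-dimensional subspace of $L$ is given by an operator in $L[\partial_x]$.
\end{itemize}

Absolute values are non-archimedean and trivial on $\C$. Absolute values on $K$ and $L$ define one on $KL$ by the Gauss rule. We write $O(\lambda)$ and $o(\lambda)$ for elements of absolute value at most $\lambda$ and less than $\lambda$, and $\bar f$ for the leading term of $f$ in the associated graded ring. A derivation has \emph{size} at most $\lambda$ if $|\partial f|\leqslant\lambda|f|$ for all $f$. This bound passes to algebraic extensions, because the residue characteristic is zero.

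A solution $u$ is \emph{exponential over} a field if that field contains $a=u_x/u$ and $c=u_t/u$. These functions satisfy
\begin{equation}\label{ac}
c=a^2+a_x-V,\qquad a_t=c_x=2aa_x+a_{xx}-V'.
\end{equation}

\begin{lemma}\label{zeros}
Consider a discrete valuation ring that contains $\C$ and $V$, is stable under both derivations, and has a uniformizer $\pi$ with $\pi_x$ a unit. If $a,c$ are algebraic over its fraction field and satisfy \eqref{ac}, they generate an unramified extension. At each point of this extension, $a-n\pi_x/\pi$ and $c-n\pi_t/\pi$ are regular for some $n\in\{0,1\}$.
\end{lemma}

\begin{proof}
Expand $a$ as a Puiseux series with $\partial_x$-constant coefficients in a formal uniformizer $s$ with $s_x=1$. If its leading exponent were below $-1$, the term $2aa_x$ would dominate in \eqref{ac}. So $a=n/s+\cdots$, and the terms in $s^{-3}$ give $n^2=n$. If $\mu>-1$ were the least non-integer exponent, the terms in $s^{\mu-2}$ would give $(\mu-1)(\mu+2n)=0$, which is impossible. Finally, $c-ns_t/s$ has the regular $x$-derivative $(a-n/s)_t$.
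\end{proof}

\begin{lemma}\label{descent}
If \eqref{heat} has a nontrivial Liouvillian solution, it has a nontrivial solution that is exponential over $\F$.
\end{lemma}

\begin{proof}
Let $F\supset\F$ be an algebraically closed differential field, and let $y\notin F$. Assume that both derivatives of $y$ (first case) or of $\log y$ (second case) lie in $F$. Given a nontrivial solution exponential over the algebraic closure of $F(y)$, we find one exponential over $F$.

Let $y_0\in F$, with $y_0\ne0$ in the second case. If $\partial_x(y-y_0)$ vanished at $y=y_0$, then $y-y_0$ or $y/y_0$ would lie in $\T\subset F$. So Lemma~\ref{zeros} applies at $y_0$. The affine line is simply connected, and covers of the punctured line are cyclic. Hence $a,c\in F(y)$, after replacing $y$ by a root in the second case.

At $y=\infty$, and at $y=0$ in the second case, both derivations have size at most $1$. Suppose that $|a|>1$ there. Then \eqref{ac} gives successively $a_x=O(1)$, $a_x=a_t/2a+o(1)$ and $a_{xx}=o(1)$. In the second case the leading term $a_my^m$ of $a$ therefore lies in $\T$. In the first case $a=a_my^m+a_{m-1}y^{m-1}+\cdots$ with $a_m\in\T$ and $(ma_my+a_{m-1})_{xx}=0$. Both conclusions contradict $y\notin F$.

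So $a$ and $c$ are bounded at these points. Removing the zeros given by Lemma~\ref{zeros}, we get $u=w\sum_jr_jy^j$, where $r_j\in F$ and the logarithmic derivatives of $w$ lie in $F$. In the second case every term is a solution, and one of them is nontrivial. In the first case the top coefficient $wr_j$ is a solution. If it is trivial, we apply the polynomial in $\partial_t$ that kills it, which lowers the degree in $y$, and repeat.

Descending the tower, we may assume that $a$ is algebraic over $\F$. It then defines a finite cover of a product of two smooth varieties with function fields in $\T$ and $\X$. By Lemma~\ref{zeros} and purity of the branch locus, the cover is unramified after removing divisors from the factors. The fundamental group of a product is the product of the fundamental groups, so $a,c\in\F$.
\end{proof}

From now on $u$ is such a solution. Let $K_0$ be the field of $\partial_x$-constants of $\X(a,a_x,\dots)$. It is finitely generated and $\partial_t$-stable, and $a,c\in K_0\X$. Let $K$ be its algebraic closure. A \emph{place} is an absolute value on $K$ that is discrete on $K_0$, extended to $K\X$ so as to be trivial on $\X$. It is \emph{singular} if $|a|>1$.

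By Lemma~\ref{zeros}, $u$ has a divisor of movable zeros. Its class is a correspondence between two projective varieties, and so comes from a Poincar\'e bundle \cite{BL}. Thus there are an abelian variety $A$ of dimension $g\geqslant0$, an ample theta function $\theta$, and points $\tau\in A(K)$, $\chi\in A(\X)$ such that the divisor is linearly equivalent to that of $\theta(\tau+\chi)$. Neither point lies in a constant translate of a proper abelian subvariety. We use the same letters for their lifts to $\C^g$.

Put $\zeta=\nabla\log\theta$. The function $h=\zeta(\tau+\chi)-\zeta(\tau)-\zeta(\chi)$ is rational on $A\times A$. We can write $u=eR$, where $R\in K\X$, the product $R\,\theta(\tau+\chi)$ has no movable poles, and
\begin{equation}\label{e}
\frac{e_x}{e}=P+\chi'\cdot h,\qquad
\frac{e_t}{e}=Q+\tau'\cdot(h+\zeta(\chi)),\qquad
Q_x=P_t-\chi'\cdot\partial_t\zeta(\tau),
\end{equation}
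with $P,Q\in K\otimes\X$.

Translating $\tau$ by a constant $\gamma$ adds $\chi'\cdot(\zeta(\tau+\gamma)-\zeta(\tau))$ and a function of $x$ to $P$. When working at a place we always choose a generic translate. Then $h=O(1)$ and $a=P+O(1)$.

Let $\P\subset\X$ be the smallest $\C$-subspace with $\chi'\in\P^g$ and $P\in K\otimes\P+\X$. Multiplying $e$ by a function of $x$, we arrange that $P\in K\otimes\P$. If $\P=0$, then $u$ is a finite sum of products $f_i(t)g_i(x)$ and is trivial. So $\P\ne0$.

\begin{lemma}\label{ML}
For each nonzero functional $\ell$ on $\P$ there is a place, given by a prime divisor on a smooth projective model $T$, at which $|\ell(P)|>1$.
\end{lemma}

\begin{proof}
Otherwise $\ell(P)-\ell(\chi')\cdot\zeta(\tau)$ is a multivalued holomorphic function on $T$. Its periods then form a class of type $(1,0)$, so the class of $\ell(\chi')\cdot\zeta(\tau)$ in $H^1(T,\mathcal O)$ vanishes. Since $\theta$ is ample and $\tau^*$ is injective on $H^1(A,\mathcal O)$, we get $\ell(\chi')=0$. Then $\ell(P)$ is constant, contrary to the minimality of $\P$.
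\end{proof}

Call a singular place \emph{balanced} if $\partial_t$ has size at most $\rho:=|a|$. At such a place $\partial_t$ induces a derivation $\delta$ on leading terms, which multiplies absolute values by $\rho$. We put $p=\bar P$.

\begin{lemma}\label{flow}
Every singular place can be replaced by a balanced one with the same $\rho$, without decreasing any $|\ell(P)|$ that exceeds $1$. At a balanced place $\delta p=2pp_x$ and $p_{xx}=0$.
\end{lemma}

\begin{proof}
Define
\begin{equation}\label{taylor}
|f|'=\sup_{n\geqslant0}\rho^{-n}|\partial_t^nf|
\end{equation}
on the ring of all $f\in K_0\X$ for which this is finite. It is a Gauss norm on Taylor series, hence multiplicative. By \eqref{ac}, the ring contains $a$ and its $x$-derivatives, and $|a|'=\rho$. So $|\cdot|'$ extends to $K_0\X$.

The derivations $\partial_t$ and $\partial_x$ have sizes at most $\rho$ and $1$ for $|\cdot|'$. Since functionals are given by differential operators, $|\cdot|'$ obeys the Gauss rule and defines a place. For the same reason $\ell(P)=La+O(1)$ with $L\in\X[\partial_x]$, and $|La|'\geqslant|La|$.

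At a balanced place, \eqref{ac} gives
\begin{equation}\label{hopf}
P_t=2PP_x+O(\rho),
\end{equation}
so $\delta p=2pp_x$. Extend any valuation of $\X$ to the leading terms, trivially on their $t$-coefficients. Then $p_x=\delta p/2p$ is integral for it. As this holds for all valuations of $\X$, $p_x$ does not depend on $x$.
\end{proof}

Let $\E$ be the span of all functions $x^ne^{\kappa x}$ and $(x-x_0)^\gamma\log^n(x-x_0)$, where $\kappa,\gamma,x_0\in\C$. At a balanced place define $\E_p\subset\E$ as follows. If $p_x=0$, it consists of the exponential polynomials. If $p$ vanishes at $x_0\in\C$, it is the span of the functions $(x-x_0)^\gamma\log^n(x-x_0)$. If the zero of $p$ is not in $\C$, it is $\C[x]$.

\begin{lemma}\label{class}
At a balanced place, $P\in K\otimes\E_p+O(1)$. Consequently $\P\subset\E$.
\end{lemma}

\begin{proof}
Let $\mathcal R\subset\X$ be a differential algebra containing $x$. Write $P=P_0+N$, where the $x$-coefficients of $P_0$ lie in $\mathcal R$ and those of $N$ lie in a complement. Then $|N|<\rho$, since $p$ is linear. If $|N|>1$, equation \eqref{hopf} gives
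\begin{equation}\label{lin}
\delta\bar N\equiv2(p\bar N)_x\pmod{\mathcal R}.
\end{equation}

Take $\mathcal R=\E_p$. In the first two cases, the $x$-coefficients of $\bar N$ span modulo $\E_p$ a finite-dimensional space stable under $\partial_x$ or $(x-x_0)\partial_x$. They therefore lie in $\E_p$, a contradiction.

In the third case the zero of $p$ is killed by $\delta$, and \eqref{lin} shows that $\bar N$ solves an Euler equation centred there. Specialize its $t$-coefficients to complex numbers. A fixed finite-dimensional space then contains non-polynomial solutions of Euler equations with infinitely many different centres. This is impossible, as they have different singular points.

The last assertion follows from Lemmas~\ref{ML} and~\ref{flow}.
\end{proof}

Let $k_0$ be a differential field, generated by finitely many of the functions spanning $\E$, that contains $x$, $\P$ and the primitives of elements of $\P$. Let $k$ be the algebraic closure of the field generated over $k_0$ by the point $\chi$ of $A$.

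\begin{lemma}\label{indep}
The point $\chi$ is generic in $A$ over $k_0$, and the components of $\zeta(\chi)$ are algebraically independent over $k$.
\end{lemma}

\begin{proof}
The pair $(\chi,\zeta(\chi))$ is a point of the universal vector extension $A^\natural$ with logarithmic derivative defined over $k_0$. Its Galois group is an algebraic subgroup of $A^\natural$, of dimension equal to the transcendence degree \cite[Chapter~VI]{Kol}. No proper subgroup of $A^\natural$ maps onto $A$. So if the lemma fails, the image $y$ of $\chi$ in some nonzero quotient of $A$ is algebraic over $k_0$.

The conjugates of $y$ differ by constants, and $k_0$ becomes purely transcendental over the algebraic closure of $\C(x)$. Abelian varieties contain no rational curves, so $y$ is algebraic over $\C(x)$. The coordinates of its lift are then abelian integrals of the first kind, locally bounded on a compact curve. They lie in $\E$, so they are constant. This contradicts the choice of $\chi$.
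\end{proof}

The functions of $x$ occurring in $R$ and $V$ are still arbitrary. The next result replaces them by elements of $k$, at the cost of changing the potential.

\begin{proposition}\label{aux}
The vector $\tau'$ is constant. There are $b,U\in k$ and a nonzero $R^*\in Kk$ such that $R^*\theta(\tau+\chi)$ has no movable poles and $u^*=eR^*$ satisfies
\begin{equation}\label{star}
u^*_t=u^*_{xx}+bu^*_x-\big(U-\tau'\cdot\zeta(\chi)\big)u^*.
\end{equation}
\end{proposition}

\begin{proof}
Let $k^\natural$ be the algebraic closure of $k(\zeta(\chi))$. We first find a solution over $k^\natural$. Fix a balanced place.

\emph{Step 1: a module of finite rank.} Write $u=\sum g_ju_j$, where $u_j\in Kk^\natural e$ and the $g_j\in\X$ are independent over $k^\natural$. Extracting the coefficient of $g_j$ in \eqref{heat} shows that $\partial_tu_j-\partial_x^2u_j$ is a $k^\natural$-combination of the $u_l$ and $\partial_xu_l$. Hence $\Gamma=\sum k^\natural[\partial_x]u_j$ is stable under $E:=\partial_t$. It is finitely generated over both $k^\natural[\partial_x]$ and $k^\natural[E]$. It is torsion-free over both, because $\partial_x$ and $E$ multiply leading terms by $p$ and $p^2$.

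Let $L\supset k^\natural$ be a differential subfield of $\X$, and let $\mathcal V$ be a two-dimensional $\partial_x$-stable $L(E)$-subspace of $\Gamma\otimes L(E)$. Filter $\Gamma$ by order in $\partial_x$. On the graded module $E$ acts as the square of $\partial_x$. So $\mathcal V\cap(\Gamma\otimes L)$, which has rank two over $L[E]$, is free of rank one over $L[\partial_x]$. Its generator $v$ satisfies
\begin{equation}\label{gen}
Ev=v_{xx}+bv_x-Uv,\qquad b,U\in L.
\end{equation}
It therefore suffices to find such a plane $\mathcal V$ with $L=k^\natural$.

\emph{Step 2: Pl\"ucker coordinates.} The element $\omega=u\wedge u_x$ of $(\Lambda^2_{k^\natural[E]}\Gamma)\otimes\X$ is nonzero, and $\partial_x\omega=0$ by \eqref{heat}. Write $\omega=\sum h_j\omega_j$ with $h_j\in\X$ and the least possible number of terms. Then each $h_j'$ is a $k^\natural$-combination of the $h_l$. So the $h_j$ lie in a Picard--Vessiot extension $L$ of $k^\natural$, with connected linear Galois group $G$ \cite{vPS}.

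By Borel's fixed point theorem, the closure of $\C G\omega$ contains a vector $\omega^*\ne0$ whose line is fixed by a Borel subgroup. The span of $G\omega^*$ is an irreducible representation. The vector $\omega^*$ is decomposable and killed by $\partial_x$, so it defines a plane $\mathcal V$. With $v=eS$ as in \eqref{gen}, we have
\[
\omega^*=q_1q_2\,v\wedge v_x,\qquad q_1\in L,\quad q_1'=bq_1,\quad q_2\in\C(E).
\]
We show that the representation is one-dimensional. Then $\mathcal V$ is defined over $k^\natural$.

\emph{Step 3: solvability.} The terms of absolute value $\rho$ in \eqref{gen} give the transport equation
\begin{equation}\label{transport}
\frac{\delta\bar S}{\bar S}-2p\,\frac{\bar S_x}{\bar S}=bp+\bar m,
\end{equation}
where $\bar m$ is the part of absolute value $\rho$ of $(e_{xx}-e_t)/e$. It is fixed by $G$. Put $\Psi=q_1\bar S^2$, and let $\mathsf K$ be the residue field of $K$. By \eqref{transport}, for $\gamma\in G$ the quotient $\gamma\Psi/\Psi$ lies in
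\[
I=\{\varphi\in\mathsf KL:\ \delta\varphi=2p\varphi_x\}.
\]

We claim that $G$ acts on $I$ through an abelian group. After division by a leading term, $\delta-2p\partial_x$ becomes $\delta_0-\Delta$. Here $\delta_0$ is a derivation of $\mathsf K$, and $\Delta$ is $\partial_x$ or $(x-x_0)\partial_x$, with $x_0$ in the field $\mathsf K_0$ of $\delta_0$-constants. The derivation $\Delta$ preserves $I$. Being a field of constants, $I$ is linearly disjoint from $\mathsf K_0L$ over $\mathsf K_0$.

For $\eta\in\operatorname{Lie}G$ we can thus define a derivation $\tilde\eta$ of $IL$ that equals $\eta$ on $I$ and vanishes on $\mathsf K_0L$. It commutes with $\partial_x$. Now $IL=\mathsf K_1L$, where $\mathsf K_1\subset\mathsf K$ is its field of $\partial_x$-constants. The derivation $\tilde\eta$ preserves $\mathsf K_1$ and kills $L$. Any $\eta'\in\operatorname{Lie}G$ preserves $L$ and kills $\mathsf K_1$. So $[\tilde\eta,\eta']=0$, and hence $[\eta,\eta']=0$ on $I$. This proves the claim.

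It follows that $\gamma\mapsto\gamma\Psi/\Psi$ is a homomorphism on the derived group $G'$, so $G''$ fixes $\Psi$.

The place makes $\Gamma\otimes L$ a normed $L[E]$-module with $|E|=\rho^2$, and induces a $G$-invariant seminorm on its exterior square. Since $\bar v$ and $p\bar v$ are independent over $L[E]$, the leading term of $\omega^*$ is $q_1\bar q_2\,\bar v\wedge p\bar v\ne0$. It is fixed by $G''$. Taking terms of this absolute value is a nonzero equivariant linear map on an irreducible representation, and so is injective. Thus $G''$ acts trivially, and the Lie--Kolchin theorem shows that the dimension is one.

\emph{Step 4: removal of $\zeta(\chi)$.} We now have a solution $v=eS$ of \eqref{gen} over $k^\natural$. Let $y$ be the $i$th component of $\zeta(\chi)$. By Lemma~\ref{indep}, we may use the absolute value at $y=\infty$ that is trivial on $K$, $k$ and the other components. The derivations have size at most $1$. Normalize $|S|=1$.

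By \eqref{e}, $a^*=v_x/v$ is bounded and $ba^*-U=\tau_i'y+O(1)$. Hence $ba^*_t=\tau_i''y+O(1)$. If $|b|>1$, the residue of $a^*_t$ has no movable poles. But the residue of $S\theta(\tau+\chi)$ has a nontrivial divisor class, hence a movable zero, and there $a^*_t$ has a double pole. So $b$ is bounded, $\tau_i''=0$, and $U+\tau_i'y$ is bounded. Passing to residues removes $y$ from $S$, $b$ and $U+\tau_i'y$. We repeat this for each component.
\end{proof}

An absolute value on $k_0$ extends to $k$, first by the Gauss rule with $\chi$ generic and then algebraically. The size of $\partial_x$ on $k$ is at most the maximum of $|\chi'|$ and its size on $k_0$.

\begin{lemma}\label{HJ}
Combine such an absolute value with a place, and assume that the two value groups intersect trivially. Let $\lambda_t,\lambda_x$ bound the sizes of the derivations. Suppose that $|P|=|f||g|>\lambda_x$, where $f\in K$, $g\in k$ and $|f|,|g|>1$. Then $|P|^2\leqslant\max(\lambda_t,|Q-Q_0|)$ for every $Q_0\in K$.
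\end{lemma}

\begin{proof}
Put $a^*=u^*_x/u^*=P+O(\lambda_x)$. Equation \eqref{star} reads
\[
a^*(a^*+b)+a^*_x=(Q-Q_0)+O(\lambda_t)+(Q_0+U).
\]
As $|b|\ne|a^*|$, the left side has absolute value $|P|\max(|P|,|b|)$. This is a product of two values greater than $1$, one from each group. The sum $Q_0+U$ of a function of $t$ and a function of $x$ cannot have such a value. So one of the other two terms is at least as large.
\end{proof}

\begin{proposition}\label{quad}
We have $\P\subset\C+\C x$. Thus $P=\alpha x+\beta$ with $\alpha,\beta\in K$, and $\chi$ is a polynomial of degree at most two.
\end{proposition}

\begin{proof}
Given an absolute value on $k_0$, let $M=\max_{g\in\P}|g|$. The following three conditions cannot hold together:
\begin{equation}\label{no}
M>1,\qquad \partial_x\text{ has size at most }M,\qquad \Big|\int g\Big|<M^2\ \text{ for }g\in\P.
\end{equation}
Indeed, take $\ell\ne0$ vanishing on $\{g\in\P:|g|<M\}$, and a place from Lemma~\ref{ML}. Raise it to a small generic power. By \eqref{e}, the result contradicts Lemma~\ref{HJ}.

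For $x_0\in\C$ and $0<r<1$, put $\xi=x-x_0$. Expansion at $x_0$ defines an absolute value on $k_0$ with $|\xi^\gamma\log^n\xi|=r^{\operatorname{Re}\gamma}$, for which $\partial_x$ has size $1/r$. By \eqref{no}, every term $\xi^{\gamma-1}\log^n\xi$ occurring in $\P$ has $\operatorname{Re}\gamma>0$.

Suppose that $\P\not\subset\C[x]$, and let $N$ be the non-polynomial part of $P$. On a suitable smooth projective model, the sheaves generated locally by $1$ and the $t$-coefficients of $P$, or of $N$, are $\mathcal O(\Delta_P)$ and $\mathcal O(\Delta_N)$ for effective divisors $\Delta_N\leqslant\Delta_P$. By Lemma~\ref{ML}, $\Delta_N\ne0$. Let $\kappa$ be the least number with $\Delta_N\leqslant\kappa\Delta_P$.

Take a component where equality holds and pass to a balanced place. There $|N|=\rho^\kappa$, and $\kappa<1$ because $p$ is linear. By Lemma~\ref{class}, $p=p_0$ or $p=p_0\xi$, where $p_0$ does not depend on $x$ and $x_0\in\C$.

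The $t$-coefficients of $\bar N/p_0^\kappa$ lie in the residue field, and they are constant. Otherwise we could compose with a valuation at which one of them has a pole, and violate $\Delta_N\leqslant\kappa\Delta_P$. So $\bar N=p_0^\kappa n(x)$, and we apply \eqref{lin} with $\mathcal R=\C[x]$. If $p=p_0$, then $\delta p_0=0$ and $n'$ is a polynomial, which is absurd. So $p=p_0\xi$ and $\delta p_0=2p_0^2$. Then $(\xi n)'\equiv\kappa n$ modulo polynomials, and $n$ is a multiple of $\xi^{\kappa-1}$.

Combine this place with the absolute value at $x_0$ for $r=\rho^{-1+\varepsilon}$, where $\varepsilon>0$ is small and generic. We can take $\lambda_x=1/r$ and $\lambda_t=\rho$. The term just found has absolute value $\rho^{\kappa\varepsilon}/r>1/r$. Terms of $P$ with bounded $t$-coefficient are smaller than $1/r$. So are the terms $\xi^{\gamma-1}\log^n\xi$ with $\operatorname{Re}\gamma\geqslant1$, because their coefficients are $o(\rho)$, except that of $\xi$. By Lemma~\ref{class} there are no other terms to consider, so Lemma~\ref{HJ} applies.

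But $|P|>\rho^{1-\varepsilon}$, and \eqref{e} gives $|Q-Q_0|\leqslant\rho r|P|=\rho^\varepsilon|P|$ for a suitable $Q_0$. This is a contradiction. Hence $\P\subset\C[x]$. Finally, \eqref{no} at $x=\infty$ excludes degrees greater than one.
\end{proof}

\section{Proofs}\label{sec3}

We begin with the step that produces the operator $D$.

\begin{lemma}\label{int}
Let $u_0$ solve \eqref{heat} with potential $V_0$, and let $\omega\in\C$. If a nontrivial solution $u$ with potential $V$ lies in $\X[t,e^{\pm\omega t}][\partial_x]u_0$, then $V$ is a Darboux transform of $V_0$ plus a constant.
\end{lemma}

\begin{proof}
Choose a finite chain $0=M_0\subset M_1\subset\cdots$ of modules stable under both derivations, the last containing $u$, with $M_j=M_{j-1}+\X[\partial_x]t^ie^{n\omega t}u_0$. Let $j$ be minimal such that $q(\partial_t)u\in M_j$ for some nonzero $q\in\C[z]$. Then $j\geqslant1$.

The module $M_j/M_{j-1}$ is a quotient of $\X[\partial_x]$, on which $\partial_t$ acts as right multiplication by $n\omega-\mathcal H_0$. A proper quotient would be finite-dimensional over $\X$. The characteristic polynomial of $\partial_t$ on it would have constant coefficients, since $\partial_t$ commutes with $\partial_x$. This contradicts minimality. So the image of $q(\partial_t)u$ is an operator $D\ne0$ with $\mathcal HD=D(\mathcal H_0-n\omega)$.
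\end{proof}

\head{Proof of Proposition~\ref{ell}.}
Put $s=x^2/4$ and $\phi=\Phi_d/\sqrt x$. Hermite's formula states that $\phi_{ss}=(2\wp(s+d)+\wp(t))\phi$. Logarithmic differentiation gives $\phi_t=\phi_s+(s\wp(t)+\zeta(s+d))\phi$. Eliminating $\wp(t)$, we obtain
\[
\phi_t=s\phi_{ss}+\phi_s-\big(2s\wp(s+d)-\zeta(s+d)\big)\phi.
\]
Since $s\partial_s^2+\partial_s=\partial_x^2+x^{-1}\partial_x$, this is the required equation. \qed

\head{Proof of Theorem~\ref{main}: necessity.}
We use the notation of Section~\ref{sec2}. By Proposition~\ref{quad}, we can now take $k_0=\C(x)$.

The following reduction will be used in both cases below. Suppose that $P,Q,\tau$ are defined over a differential field $\f$ algebraic over $\C(\alpha,\beta,\tau)$. This may require moving a function of $t$ from $e$ to $R$. Write $R=\sum r_jR_j$ with $r_j\in\T$, $R_j\in\f\X$ and the least possible number of terms. Equation \eqref{heat} shows that $\mathcal N=\sum\f r_j$ is $\partial_t$-stable.

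Embed a simple quotient of this differential module in $\T$, and replace the $r_j$ by their images. This gives another nontrivial solution with the same $V$ and $e$. So we may assume that $\mathcal N$ is simple. Proposition~\ref{aux} applies to the new solution. Its proof uses only the derivations and linear operations on functions of $x$, so
\begin{equation}\label{N}
R^*\in\mathcal N\cdot\f k.
\end{equation}

\head{The case $g=0$.}
Here $e=\exp(\alpha x^2/2+\beta x)$, and $\alpha,\beta$ are not both constant. The functions of $x$ in $R^*,b,U$ are algebraic. As $x\to\infty$, we have $R^*=x^\mu(r(t)+o(1))$. Put $a^*=u^*_x/u^*$ and $c^*=u^*_t/u^*$. Differentiating \eqref{star} in $t$ gives
\[
ba^*_t=c^*_t-2a^*a^*_t-a^*_{xt}.
\]
Hence $b=b_1x+b_0+b_{-1}/x+o(1/x)$ if $\alpha'\ne0$, and $b=b_1x+b_0+o(1)$ if $\alpha'=0$.

We remove the displayed terms of $b$ by multiplying $u^*$ by a function of $x$. This adds constants to $\alpha,\beta,\mu$. Comparing coefficients in \eqref{star}, we obtain constants $v_i$ with
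\begin{equation}\label{ric}
\alpha'=2\alpha^2-2v_2,\qquad \beta'=2\alpha\beta-v_1,\qquad r'/r=\beta^2+(2\mu+1)\alpha-v_0.
\end{equation}
Thus $er=u_0\varkappa^\mu$, where $\varkappa=\exp\int2\alpha\,dt$ and $u_0$ solves \eqref{heat} with $V_0=v_2x^2+v_1x+v_0$.

Put $\omega=2\sqrt{v_2}$. Let $B_0=\C[e^{\pm\omega t}]$ if $\omega\ne0$ and $B_0=\C[t]$ if $\omega=0$, and let $\f$ be its fraction field. If $\alpha'\ne0$, then after a shift of time, for some $y\in\C$,
\begin{align*}
&\alpha=-\tfrac\omega2\coth\omega t,&&\varkappa=1/\sinh\omega t,&&\beta=y\varkappa+v_1\alpha/2v_2&&(\omega\ne0),\\
&\alpha=-1/2t,&&\varkappa=1/t,&&\beta=y\varkappa-v_1t/2&&(\omega=0).
\end{align*}
If $\alpha'=0$, then $\beta\in B_0$. In all cases $\alpha,\beta\in\f$.

We now make $\mathcal N$ simple and repeat the computation. By \eqref{N}, $r\in\mathcal N$, and so $\mathcal N=\f r$. Hence $u=u_0\varkappa^\mu S$ with $S\in\f\otimes\X$. At finite times where $\alpha$ is finite, $a$ is regular, and therefore so is $c$. Thus $S\in B_0[\alpha]\otimes\X$.

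At each pole of $\alpha$, the quotient $\partial_x^nu_0/u_0$ has a pole of order exactly $n$. Induction on the order of the poles gives
\[
Su_0\in(B_0\otimes\X)[\partial_x]u_0.
\]
If $\alpha'=0$, then $\varkappa^\mu$ is an exponential, which only shifts $v_0$. If $\mu\in\mathbb Z$, then $\varkappa^\mu\in B_0[\alpha]$. In both situations Lemma~\ref{int} gives family (I).

If $\alpha'\ne0$ and $\beta=-x_0\alpha$ for some $x_0\in\C$, then $(x-x_0)^\mu\varkappa^\mu u_0$ solves \eqref{heat} with potential $V_0+\mu(\mu-1)/(x-x_0)^2$. The same argument gives family (II).

It remains to prove that $\mu\in\mathbb Z$ when $\alpha'\ne0$ and $\beta/\alpha$ is not constant. Remove $b$ completely from \eqref{star}, and call the resulting potential $V^*$. Then $w=u^*/u_0$ satisfies
\[
w_t=w_{xx}+2(\alpha x+\beta)w_x-(V^*-V_0)w.
\]
Its $x$-coefficients span a finite-dimensional space of algebraic functions times a common factor.

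Let $x_1$ be the zero of $p$ at $t=0$, and put $\xi=x-x_1$. At $t=0$ we have $w=\sum_{n\geqslant0}t^{n-\nu}w_n(x)$, with $\nu-\mu\in\mathbb Z$. The equation forces $w_0$ to be a multiple of $\xi^\nu$, so this is the common factor. For generic $t$, therefore, $w$ behaves like some power $\xi^m$ at $x_1$, and $V^*=m(m-1)\xi^{-2}+o(\xi^{-2})$. The equation now gives $w_n=(c_n+o(1))\xi^{\nu-2n}$, where
\[
-nc_n=\big((\nu-2n+2)(\nu-2n+1)-m(m-1)\big)c_{n-1}.
\]
The $w_n$ span a finite-dimensional space, so some $c_n$ vanishes. Hence $\nu\equiv\pm m\pmod{\mathbb Z}$.

There is a second singular place at which $p(x_1)\ne0$. It is $t=\pi i/\omega$ if $\omega\ne0$, and $t=\infty$ if $\omega=0$. In the expansion of $w$ there, the leading coefficient is regular and nonzero at $x_1$. The $n$th coefficient is $(\tilde c_n+o(1))\xi^{-n}$, where $\tilde c_n$ is a nonzero multiple of $(n(n-1)-m(m-1))\tilde c_{n-1}$. Again some $\tilde c_n$ vanishes, so $m\in\mathbb Z$. Thus $\mu\in\mathbb Z$.

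\head{The case $g>0$.}

\emph{Step 1: $A$ is an elliptic curve.} Write $\chi'=z_2x+z_1$, and let $z$ be the leading coefficient. Let $B\subset A$ be the smallest abelian subvariety tangent to $z$. Let $\tau_B$ be the image of $\tau$, under the polarization, in the dual variety $\hat B$. Since $\tau'$ is constant, the choice of $A$ shows that $\tau$ is a generic point of $A$.

We claim that at every singular place the reduction of $\tau_B$ is constant. By \eqref{taylor}, it does not change on passing to a balanced place. There $\delta\bar\tau=0$, and \eqref{transport} shows that the movable zeros of $\bar R^*\theta(\bar\tau+\chi)$ are tangent to $\delta-2p\partial_x$.

Let $x\to\infty$ with $\chi$ generic. In the limit the movable zeros form an effective divisor on a finite cover of $A$, defined over $\mathsf K$. Its image $Y$ in $A$ is tangent to $z\cdot\nabla+\delta_1$, where $\delta_1$ is a multiple of $\delta$, possibly zero. Up to a constant class, the class of $Y$ is a positive multiple of the class determined by $\bar\tau$. So $Y$ has a theta function $\vartheta$ whose multipliers are killed by $\delta_1$.

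The function $(z\cdot\nabla+\delta_1)\log\vartheta$ is entire and has constant periods, so it is affine. Therefore $z$ lies in the kernel of the Hermitian form of $Y$, and $Y$ is invariant under $B$. Its class then restricts trivially to $B$, which proves the claim.

On a projective model $T$, the poles of $\alpha$ and $\beta$ thus lie over finitely many points of $\hat B$. As in Lemma~\ref{ML}, the classes of $z_2\cdot\zeta(\tau)$ and $z_1\cdot\zeta(\tau)$ in $H^1(T,\mathcal O)$ vanish on every smooth complete subvariety avoiding these poles. The class of $z\cdot\zeta(\tau)$ is the pullback of $z\in H^1(\hat B,\mathcal O)$.

If $\dim\hat B>1$, take a curve lying over a general complete intersection curve in $\hat B$. The Lefschetz theorem gives $z=0$, a contradiction. So $\hat B$ is an elliptic curve. Restricting to a general fibre of $T\to\hat B$, we see that $z_1,z_2$ are tangent to $B$, so that $A=B$. Also $\alpha,\beta$ are constant on the components of the fibres.

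We may therefore take $\f=\C(C)$ for a finite cover $C$ of $A$. We normalize $A$ so that $\tau'=1$, take $\theta=\sigma$, and make $\mathcal N$ simple.

\emph{Step 2: uniqueness of the formal solution.} Put $Z=\zeta(\chi)$. By Lemma~\ref{indep}, $Z$ is transcendental over $k(\log(x-x_0))$ for every $x_0$. Remove $b$ from \eqref{star}, and call the potential $V^*$. In this step $a,c$ denote the logarithmic derivatives of $u^*$.

Let $s=t-t_0$ be the local time at a singular point of $C$. By the Levelt--Turrittin theorem \cite[Chapter~3]{vPS}, $\mathcal N$ has a formal solution there with values in $e^{q(s)}s^\mu\C((s^{1/n}))$. Substituting it in \eqref{N} gives a formal solution $u^*$ with
\[
a=\sum a_js^j\in k((s^{1/n})),\qquad c=\sum c_js^j\in Z+k((s^{1/n})).
\]
In particular, $a_1=c_0'$ has no primitive in $k(\log(x-x_0))$.

Let $m>0$ be the order of the pole of $a$. If $m<1$, then $a_t$ dominates in \eqref{ac}, which is impossible. If $m>1$, then \eqref{ac} shows inductively that $a_j$ is a polynomial for $j<m$, because $V^*$ first enters at $j=m$. This is impossible for $j=1$. So $m=1$.

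Now \eqref{ac} gives $a_{-1}=-\xi/2$ with $\xi=x-x_0$, and $a_j\in\C\xi^{-1-j}$ for $-1<j<1$. By Proposition~\ref{quad}, $a_j=0$ for $-1<j<0$. Writing $a_0=\nu/\xi$, the constant term of $c=a^2+a_x-V^*$ becomes
\[
(\xi c_0)'=\nu(\nu-1)\xi^{-2}-V^*.
\]

Consider a second such formal solution $\tilde u$, at the same or another singular point, written in its own local time $s$. The last identity gives $(x-x_0)c_0-(x-\tilde x_0)\tilde c_0\in k$. As $c_0,\tilde c_0\in Z+k$, we get $\tilde x_0=x_0$.

The ratio $w=\tilde u/u^*$ satisfies $w_s=w_{xx}+2aw_x$. Suppose that it is not constant. After subtracting a constant and scaling,
\[
w=(\xi/s)^\mu\Big(1+\sum_{j>0}w_js^j\Big),\qquad\mu\ne0,\quad w_j\in k.
\]
The equation shows successively that the $w_j$ with $j<2$ are finite sums of powers of $\xi$, and that
\[
(\xi^2w_2)'=2\mu a_1+\text{a finite sum of powers of }\xi.
\]
This gives $a_1$ a primitive in $k(\log\xi)$, a contradiction. So $w$ is constant.

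There is also no formal solution $u^*w$ with $w\in\log s+k((s^{1/n}))$. If $w$ has a pole, the same computation applies. If it has none, its constant term must be $-\log\xi$ plus a constant, and this is not in $k$.

Since $\mathcal N$ is simple, it is generated by the coefficients of $R^*$, so independent formal solutions of $\mathcal N$ give independent formal solutions $u^*$. We conclude that $\mathcal N$ has rank one. Moreover, $a$ has the same expansion at all singular points. By uniqueness, this expansion contains only integer powers of $s$.

\emph{Step 3: identification.} We now have $a\in\f k$. Let $\C(C_0)\subset\f$ be the field generated by its $t$-coefficients. The class of the zero divisor is defined over $C_0$, so $dt$ is a holomorphic differential on $C_0$. By Step 2, $C_0$ has exactly one singular point, and $s$ is a local parameter there. At any other point all $t$-derivatives of $a$ are regular, by \eqref{ac}. Then $a$ is a power series in the local time, which is again a local parameter.

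So $dt$ has no zeros, and $C_0$ is an elliptic curve with coordinate $t$. Place the singular point at $t=0$, translate so that $x_0=0$, and use the lattice of $C_0$ to define $\Phi_d$.

Let $v$ be any solution, for any potential, such that $v_x/v\in\C(C_0)\X$ has the polar part $-x/2t$ at $t=0$ and no other singular place. The $x$-logarithmic derivative of $v/\Phi_d$ has no singular place. By the argument of Lemma~\ref{ML}, $v/\Phi_d=f(t)S$ with $S\in\C(C_0)\X$.

By \eqref{ac}, the elliptic function $f'/f$ has only simple poles. Its residues away from $0$ are integers, and hence so is the one at $0$. So $f$ is $e^{\lambda t}\sigma(t+d')/\sigma(t)$ times an elliptic function. Replacing $d$ by $d+d'$, we get $v=e^{\lambda t}S\Phi_d$. Here $S$ is elliptic in $t$, with at most a simple pole at the zero of $\Phi_d$ and a pole of some order $n$ at $0$. Such functions form an $\X$-space of dimension $n+1$, spanned by $\partial_x^j\Phi_d/\Phi_d$ for $j\leqslant n$. Therefore
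\begin{equation}\label{BA}
v\in e^{\lambda t}\,\X[\partial_x]\Phi_d.
\end{equation}

Applying this to $v=u^*$ shows that $u\in\F\,\Phi_d$. So we may take $e=\Phi_d$ and $\f=\C(C_0)$, and once more make $\mathcal N$ simple. By Step 2 it has rank one, and \eqref{BA} applies to $v=u$. Lemma~\ref{int} and Proposition~\ref{ell} give family (III). \qed

\head{Proof of Theorem~\ref{main}: sufficiency.}
Each potential in the list has a solution $u_0$, exponential over $\F$, whose $x$-logarithmic derivative has a pole at $t=0$. For (I) and (II) it comes from \eqref{ric} with $\alpha'\ne0$. For (III) it is $\Phi_d$, by the addition theorem for $\zeta$. Because of the pole, no nonzero operator in $\X[\partial_x]$ kills $u_0$. So $Du_0$ is a Liouvillian solution, and $q(\partial_t)Du_0=Dq(-\mathcal H_0)u_0\ne0$ for $q\ne0$. \qed

\head{Proof of Corollary~\ref{cor1}.}
For $x\ne y$, both functions solve the backward equation, are positive and analytic in $t>0$, and tend to zero faster than any power of $t$ as $t\downarrow0$. So they are not exponential polynomials in $t$, and Theorem~\ref{main} applies. \qed

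\head{Proof of Corollary~\ref{cor2}.}
Translate so that $V$ is a Darboux transform of a potential $V_0$ in the list. All solutions of $\mathcal H_0\psi=\lambda\psi$ are meromorphic away from $0$. For (III) this follows from the expansion $V_0=2(x-x_1)^{-2}+\text{const}+O((x-x_1)^2)$ at each pole $x_1\ne0$. Applying $D$, we see that the same holds for $\mathcal H$ and generic $\lambda$. The local form of $V$ at its poles $x_1\ne0$ then follows from the criterion of Duistermaat and Gr\"unbaum \cite{DG}.

The point $0$ is at worst a regular singular point of $\mathcal H_0$, so the branches of $W$ near $0$ span a finite-dimensional space. The residue of $V_0$ at $0$ vanishes. A nonzero residue of $V$ would put a factor $\exp(Cx\log x)$, $C\ne0$, into $W$, which is impossible.

If $V$ is entire, the eigenfunctions of $\mathcal H_0$ are single-valued at $0$ as well. This excludes (III), whose exponents at $0$ are half-integers, and forces $\mu\in\mathbb Z$ in (II). Such a potential (II) is, up to a constant, a Darboux transform of (I). So we may take $V_0$ to be a polynomial. Then $W$ is entire of order at most two and has no zeros, and $V-V_0$ is constant. \qed

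\end{document}
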